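\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks[1]

\renewcommand*{\bar}{\overline}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Jacobsthal identities for imaginary quadratic fields]{Jacobsthal identities exist for only three imaginary quadratic fields}
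\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a prime is represented by $x^2+y^2$, $x^2+xy+y^2$ or $x^2+2y^2$, both coordinates are known to be given by sums of Legendre symbols. Hashimoto, Long and Yang asked whether such formulas exist for other imaginary quadratic fields. We prove that they do not, even if the polynomials involved have arbitrary degree and depend on auxiliary parameters. We also show that a formula of this kind for the field of discriminant $D$ would have to combine at least $|D|^{1-o(1)}$ sums.
\end{abstract}

\maketitle


\section{Introduction and Statement of Results}

Among the oldest applications of character sums is the explicit representation of primes by binary quadratic forms. For an odd prime $p$ and a polynomial $f\in\F_p[x]$, define the \emph{Jacobsthal sum}
\[
S(f):=\sum_{x\in\F_p}\left(\frac{f(x)}{p}\right).
\]
For three imaginary quadratic fields, both coordinates of an element of norm $p$ can be written in terms of such sums. Our aim is to show that this list is complete.

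The first of the three identities dates from 1907.

\begin{theorem}[{Jacobsthal~\cite{J}}]\label{thm_J}
Let $p\equiv1\pmod 4$ and let $n$ be a quadratic non-residue modulo $p$. Then
\[
S(x^3-x)^2+S(x^3-nx)^2=4p.
\]
\end{theorem}

\noindent Its counterparts for $\Q(\sqrt{-3})$ and $\Q(\sqrt{-2})$ are as follows.

\begin{theorem}[{Chan, Long, Yang~\cite{CLY}}]\label{thm_CLY}
Let $p\equiv1\pmod 6$ and let $n$ be a cubic non-residue modulo $p$. If $A=S(x^3+1)$ and $B=S(nx^3+n^2)$, then
\[
A^2+AB+B^2=3p.
\]
\end{theorem}

\begin{theorem}[{Hashimoto, Long, Yang~\cite[Thm.~1]{HLY}}]\label{thm_HLY}
Let $p\equiv1,3\pmod 8$ and let $n$ be a quadratic non-residue modulo $p$. Put $A=\frac12S(x^3+4x^2+2x)$ and
\[
B=\begin{cases}
\frac14S(x^5+nx) & \textup{if } p\equiv1\pmod 8,\\[3pt]
\frac14+\frac14S(x^6+4x^5+10x^4-20x^2-16x-8) & \textup{if } p\equiv3\pmod 8.
\end{cases}
\]
Then $A^2+2B^2=p$.
\end{theorem}

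Let $K$ be an imaginary quadratic field of discriminant $D$, and let $Q_D(x,y)$ be the principal form of that discriminant. Hashimoto, Long and Yang \cite[\S1]{HLY} ask, for $K$ of class number one, whether the integers $a$ and $b$ in $p=Q_D(a,b)$ can be expressed by Jacobsthal sums in a uniform way. The trace of an element of norm $p$ presents no difficulty, since it is given by an elliptic curve with complex multiplication. These sums have been evaluated for all nine fields of class number one (see \cite{JM, PV}). The problem lies in the coordinate $b$. The classical sums $S(x^{m+1}+nx)$ were evaluated for $m=2,3,4,6,10,12$ by Berndt and Evans \cite{BE, E}, but to our knowledge the question had not been decided for any field other than the three above.

Before stating our results we must say what a uniform formula is. Some restriction is needed, as for a single prime $p$ every integer in the Hasse interval is the trace of an elliptic curve. Since our results are negative, we make the definition generous.

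A \emph{parameter rule} is a first-order formula $\Phi(t_1,\dotsc,t_r)$, $r\geq0$, in the language of rings. Thus $\Phi$ is built from polynomial equations over $\Z$ by means of logical connectives and quantifiers. We write $\Phi(\F_p)\subseteq\F_p^{\,r}$ for its set of solutions. For instance, $\Phi$ may say that $t_1$ is a quadratic non-residue, that $t_2$ is a root of a class polynomial, and that $(t_3,t_4)$ is a point on a given elliptic curve which is not divisible by $7$. A property holds \emph{uniformly on $\Phi$} if there is a number field $L$ such that, for all but finitely many primes $p$ which split completely in $L$, the set $\Phi(\F_p)$ is non-empty and the property holds for every $u\in\Phi(\F_p)$. A \emph{Jacobsthal expression of length $k\geq1$} is a function of $p$ and $u$ of the form
\begin{equation}\label{def_expr}
\Lambda(u)=c_0+\sum_{j=1}^k c_j\,S\bigl(f_j(u,x)\bigr),\qquad c_j\in\Q,\quad f_j\in\Z[t_1,\dotsc,t_r,x].
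\end{equation}
Finally, a \emph{Jacobsthal identity of length $k$} for $K$ is an equation
\begin{equation}\label{def_identity}
Q\bigl(\Lambda_1(u),\Lambda_2(u)\bigr)=p
\end{equation}
which holds uniformly on some parameter rule. Here $\Lambda_1$ and $\Lambda_2$ each have length at most $k$, and $Q$ is any positive definite binary quadratic form over $\Q$ which factors over $K$.

Theorems \ref{thm_J}, \ref{thm_CLY} and \ref{thm_HLY} give identities of length one. Note that the field $L$ is at our disposal. A formula which distinguishes finitely many congruence classes of primes, as in Theorem \ref{thm_HLY}, is therefore covered by the definition, and no assumption on the class number is required. Our main result is the following.

\begin{theorem}\label{thm_main}
An imaginary quadratic field has a Jacobsthal identity of length one if and only if it is $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$ or $\Q(\sqrt{-3})$.
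\end{theorem}

Nor can the obstruction be removed by allowing a bounded number of sums. Let $\varphi$ denote Euler's function and let $\omega(D)$ be the number of primes dividing $D$.

\begin{theorem}\label{thm_length}
If the imaginary quadratic field of discriminant $D$ has a Jacobsthal identity of length $k$, then
\begin{equation}\label{for_bound}
k\geq\frac{\varphi(|D|)}{3\cdot2^{\omega(D)+1}}.
\end{equation}
In particular $k\geq|D|^{1-o(1)}$, and only finitely many fields have an identity of any given length.
\end{theorem}

For $D=-43$, $-67$ and $-163$ this gives $k\geq4$, $6$ and $14$ respectively. The same conclusions hold if we ask only for an approximation to the coordinate $b$.

\begin{theorem}\label{thm_b}
Let $\Lambda$ be a Jacobsthal expression of length $k$ and let $M$ be a constant. Suppose that, uniformly on some parameter rule, there are integers $a$ and $b$ with $p=Q_D(a,b)$ and $|\Lambda(u)-b|\leq M$. Then \eqref{for_bound} holds, and $k\geq2$ unless $D\in\{-3,-4,-8\}$.
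\end{theorem}

In the known identities, the curves attached to the parameter $n$ are twists of a single curve with an extra automorphism. The main step in our proofs is to show that every identity is governed by such automorphisms, although the family $y^2=f(t,x)$ need not be isotrivial and its members need have no automorphism other than the hyperelliptic involution. We first use quantifier elimination over finite fields and the Chebotarev density theorem to turn an identity into a relation among traces on a coset of a Galois group. We then pass to the constant part of the Jacobian. By the rigidity of hyperelliptic curves in abelian varieties, due to Pirola \cite{P} (see also Xiao \cite{X}), this part comes from a fixed hyperelliptic curve, and the coset determines an automorphism of that curve. Faltings' theorem transfers the relation to holomorphic differentials, where the traces are values of trigonometric functions. Theorem \ref{thm_length} is thereby reduced to a lower bound for the number of cotangents needed to express $\sqrt D$.

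The plan of the paper is as follows. Section \ref{sec_hyper} concerns automorphisms and families of hyperelliptic curves. In Section \ref{sec_galois} we collect the facts on Galois representations and parameter rules that we will need. Section \ref{sec_cot} contains the bound for sums of cotangents. We prove Theorems \ref{thm_main}, \ref{thm_length} and \ref{thm_b} in Section \ref{sec_proofs}, and we discuss their scope in Section \ref{sec_remarks}.


\section{Hyperelliptic Curves and Their Automorphisms}\label{sec_hyper}

In this section we compute the trace of an automorphism of a hyperelliptic curve on its differentials, and we show that the same numbers occur in families. Throughout we regard $\Qbar$ as a subfield of $\C$. We fix a prime $\ell$ and write $V_\ell A$ for the rational Tate module of an abelian variety $A$. The absolute Galois group of a field $F$ is denoted $G_F$.

Let $Y$ be the smooth projective model of $y^2=P(x)$, where $P\in\C[x]$ is squarefree and non-constant, and let $\iota(x,y)=(x,-y)$. We allow genus $0$ and $1$. Define $\cT$ to be the set of all numbers
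\[
\tr\bigl(\sigma^*\mid H^0(Y,\Omega^1)\bigr),
\]
where $Y$ is any such curve and $\sigma$ is an automorphism of finite order which commutes with $\iota$. Replacing $\sigma$ by $\sigma\iota$, or $(Y,\sigma)$ by its complex conjugate, we see that $\cT$ is stable under negation and complex conjugation. For a root of unity $z$ we put
\[
\kappa(z):=\frac{1+z}{1-z}\quad(z\neq1),\qquad\kappa(1):=0.
\]
Thus $\kappa(e^{2\pi ir})=i\cot\pi r$ for $r\notin\Z$.

\begin{lemma}\label{lem_traces}
Every element of $\cT$ is an integer or has one of the following forms:
\begin{enumerate}
\item $\pm\kappa(\zeta)$, where $\zeta$ is a root of unity of even order;
\item $\pm\eta/(1+\eta)$, where $\eta\neq1$ is a root of unity of odd order;
\item $2c/(1-c^2)$, where $c^2$ is a root of unity of even order.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the genus $g$ is positive. If $\sigma\in\{1,\iota\}$, the trace is $\pm g$. Otherwise we can choose the coordinate on $Y/\iota=\PP^1$ so that $\sigma(x,y)=(\zeta x,cy)$, where $\zeta$ has order $m\geq2$. Using the basis $x^j\,dx/y$, $0\leq j<g$, we find that the trace is
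\[
\frac{\zeta-\zeta^{g+1}}{c\,(1-\zeta)}.
\]
The branch points other than $0$ and $\infty$ fall into orbits of length $m$.

Suppose that neither $0$ nor $\infty$ is a branch point. Then $P\in\C[x^m]$ has degree $2g+2$, so $c=\pm1$ and $\zeta^{g+1}=\pm1$. The trace is $\pm1$ if $\zeta^{g+1}=1$, and is of the form (1) otherwise.

Suppose that exactly one of them is a branch point, which we may take to be $\infty$. Then $P\in\C[x^m]$ has degree $2g+1$, so $m$ is odd and $c=\pm1$. The number $\eta=\zeta^{g+1}$ satisfies $\eta^2=\zeta$, and we obtain (2).

Suppose that both are branch points. Then $P\in x\,\C[x^m]$ has degree $2g+1$, so $c^2=\zeta$ and $\zeta^g=\pm1$. The trace is $0$ if $\zeta^g=1$, and is of the form (3) otherwise.
\end{proof}

\begin{cor}\label{cor_traces}
Let $\vartheta\in\cT$.
\begin{enumerate}
\item If $\Q(\vartheta)$ is an imaginary quadratic field, then $\vartheta$ is one of
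\[
\pm i,\quad\pm2i,\quad\pm\sqrt{-2},\quad\pm\sqrt{-3},\quad\tfrac12\bigl(\pm1\pm\sqrt{-3}\bigr).
\]
\item There is a root of unity $z$ such that $\vartheta\in\Q+\Q\,\kappa(z)+\Q\,\kappa(-z)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We take the cases of Lemma \ref{lem_traces} in turn. In the first, $\Q(\vartheta)=\Q(\zeta)$, so $\zeta$ has order $4$ or $6$, and $\vartheta=\pm i$ or $\pm\sqrt{-3}$. In the second, $\Q(\vartheta)=\Q(\eta)$, so $\eta$ has order $3$ and $\vartheta=\mp\eta^{-1}$. In the third, $\vartheta=2/(c^{-1}-c)$ is purely imaginary, so $\vartheta^2=4/(c^2+c^{-2}-2)$ is rational. Then $c^2$ has order $2$, $4$ or $6$, and $\vartheta^2=-1$, $-2$ or $-4$.

(2) This follows from the identities
\[
\frac{\eta}{1+\eta}=\frac{1-\kappa(-\eta)}{2},\qquad\frac{2c}{1-c^2}=\frac{\kappa(c)-\kappa(-c)}{2}.\qedhere
\]
\end{proof}

We now turn to families. We will use the following standard results, for which we refer to \cite{C}.

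\begin{theorem}[Chow; Lang, N\'eron]\label{thm_LN}
Let $J$ be an abelian variety over a finitely generated extension $F$ of $\Qbar$.
\begin{enumerate}
\item There are an abelian variety $A$ over $\Qbar$ and a surjection $\lambda:J\to A_F$ such that every homomorphism $J\to B_F$, with $B$ an abelian variety over $\Qbar$, equals $\beta\circ\lambda$ for a unique homomorphism $\beta:A\to B$.
\item If every homomorphism $B_F\to J$, with $B$ as in \textup{(1)}, is zero, then $J(F)$ is finitely generated.
\end{enumerate}
\end{theorem}

The argument with $2$-forms in the next proof is a version of the rigidity argument of Pirola \cite{P} and Xiao \cite{X}.

\begin{prop}\label{prop_fixed}
Let $F_1/F_0$ be a finite Galois extension of fields which are finitely generated over $\Qbar$, and let $\tau\in G_{F_0}$. Let $C$ be a smooth projective curve $y^2=P(x)$ over $F_0$, with Jacobian $J$, and let $(A,\lambda)$ be attached to $J_{F_1}$ as in Theorem \ref{thm_LN}. Then there is an automorphism $\sigma$ of $A$ such that
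\begin{enumerate}
\item $\lambda(\tau v)=\sigma\lambda(v)$ for all $v\in V_\ell J$;
\item the kernel of $\lambda:V_\ell J\to V_\ell A$ has no non-zero vector fixed by $G_{F_1}$;
\item $\tr(\sigma\mid\Lie A)\in\cT$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $J$ is defined over $F_0$, the conjugate $\lambda^\tau$ has the same universal property as $\lambda$. Hence $\lambda=\sigma\circ\lambda^\tau$ for a unique automorphism $\sigma$ of $A$. A power of $\tau$ fixes $F_1$, so $\sigma$ has finite order. The torsion points of $A$ are fixed by $\tau$, and so $\lambda(\tau v)=\sigma\lambda^\tau(\tau v)=\sigma\lambda(v)$.

(2) Let $J'$ be the identity component of $\ker\lambda$. A non-zero homomorphism from a constant abelian variety to $J'$ would give, by duality and Poincar\'e reducibility, a homomorphism from $J_{F_1}$ to a constant abelian variety which does not kill $J'$. This contradicts the universal property. Therefore $J'(F_1)$ is finitely generated, and $V_\ell J'$ has no non-zero fixed vector.

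(3) We may assume that $A\neq0$. Define $\nu:C_{F_1}\to A_{F_1}$ by $\nu(R)=\lambda([R-\iota R])$. Let $F_2$ be a finite extension of $F_1$ over which $\iota$ has a fixed point $W$. Then $\nu\circ\iota=-\nu$ and $\nu(W)=0$. As $R-\iota R$ is linearly equivalent to $2(R-W)$, the image of $\nu$ generates $A$.

We claim that this image is defined over $\Qbar$. Choose smooth projective varieties $T$ and $X$ over $\Qbar$, with function fields $F_2$ and $F_2(C)$, such that the double cover $X\to T\times\PP^1$ is a morphism. Then $\nu$ defines a morphism $X\to A$. Let $\psi_1$ and $\psi_2$ be regular $1$-forms on $A$. The regular $2$-form $\nu^*(\psi_1\wedge\psi_2)$ is fixed by $\iota$, so it is the pullback of a regular $2$-form on $T\times\PP^1$, namely half its trace. Every such form is pulled back from $T$. Over a dense open subset of $T$ the curve $C$ spreads out to a smooth family with the section $W$, on which $\nu$ is constant. Restricting to this section, we see that the form on $T$ is zero. Hence $\nu^*(\psi_1\wedge\psi_2)=0$ for all $\psi_1$ and $\psi_2$, and the image of $X$ is a curve $Y_0\subseteq A$ over $\Qbar$. This proves the claim.

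Clearly $-Y_0=Y_0$. Since $C$ and $\iota$ are defined over $F_0$, we have $\nu=\sigma\circ\nu^\tau$. Both $\nu$ and $\nu^\tau$ have image $Y_0$, so $\sigma Y_0=Y_0$. Thus $-1$ and $\sigma$ induce commuting automorphisms of the normalization $Y$ of $Y_0$. The quotient $Y/\{\pm1\}$ is dominated by $C/\iota$, so it has genus $0$.

As $Y_0$ passes through the origin and generates $A$, the restriction map
\[
H^0(A,\Omega^1)\longrightarrow H^0(Y,\Omega^1)
\]
is injective. On the other hand, $\nu$ induces a surjection from $J_{F_1}$ to the Jacobian of $Y$. This factors through $\lambda$, so the genus of $Y$ is at most $\dim A$. The restriction map is therefore a $\sigma$-equivariant isomorphism, and (3) follows.
\end{proof}


\section{Galois Representations and Parameter Rules}\label{sec_galois}

In this section we prove two lemmas. The first passes from traces on Tate modules to traces on tangent spaces, and the second replaces a parameter rule by a coset in a Galois group. We begin by recalling the isogeny theorem.

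\begin{theorem}[{Faltings~\cite{F}, \cite[Ch.~VI]{FW}}]\label{thm_Faltings}
Let $A$ be an abelian variety over a finitely generated extension $F$ of $\Q$. Then $V_\ell A$ is a semisimple representation of $G_F$, and its commutant is $\End_F(A)\otimes\Q_\ell$.
\end{theorem}

\begin{lemma}\label{lem_Lie}
Let $A$ be an abelian variety over a number field $L$, and let $e\in\End(A_{\Qbar})\otimes\Q$. If $\tr(eh\mid V_\ell A)$ is constant as $h$ runs over an open subgroup of $G_L$, then $\tr(e\mid\Lie A_{\Qbar})=0$.
\end{lemma}

\begin{proof}
After enlarging $L$, the subgroup is $G_L$ and all endomorphisms are defined over $L$. Let $\mathcal{B}\subseteq\End(V_\ell A)$ be the $\Q_\ell$-algebra spanned by the image of $G_L$, and let $h_1$ be a Frobenius element at a prime of good reduction not dividing $\ell$. By hypothesis, $\tr(eb(h_1-1))=0$ for all $b\in\mathcal{B}$. No eigenvalue of $h_1$ equals $1$, so $h_1-1$ is invertible in $\mathcal{B}$. Hence $\tr(eb)=0$ for all $b\in\mathcal{B}$.

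By Theorem \ref{thm_Faltings} and the double centralizer theorem, $\mathcal{B}$ contains the center of $\End(A)\otimes\Q$. On a simple factor of the latter algebra, with center $Z$, the trace on $V_\ell A$ is a positive multiple of $\Tr_{Z/\Q}$ composed with the reduced trace. The trace form of $Z$ is non-degenerate, so every component of $e$ has reduced trace zero. Therefore $e$ is a sum of commutators, and its trace on $\Lie A_{\Qbar}$ vanishes.
\end{proof}

Next we recall quantifier elimination for finite fields.

\begin{theorem}[{Ax~\cite{A}, Kiefe~\cite{K}}]\label{thm_Kiefe}
For every parameter rule $\Phi(t)$ there is a Boolean combination of finitely many formulas $\exists z\;R(t,z)=0$, with $R\in\Z[t,z]$, which is equivalent to $\Phi$ in $\F_p$ for all large $p$.
\end{theorem}

Let $U$ be a normal integral scheme of finite type over $\Z$ whose function field $F$ has characteristic zero, so that $\pi_1(U)$ is a quotient of $G_F$. We use the Chebotarev density theorem in the following form (see \cite[Ch.~9]{Se}): the Frobenius elements of the points $u\in U(\F_p)$, as $p$ runs over the primes, are dense in $\pi_1(U)$. This remains true if finitely many primes are omitted. All our Frobenius elements are arithmetic.

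\begin{lemma}\label{lem_coset}
Let $\Phi$ be a parameter rule and let $L$ be a Galois number field. Suppose that $\Phi(\F_p)\neq\emptyset$ for all but finitely many $p$ which split completely in $L$. Then there exist
\begin{itemize}
\item a normal integral locally closed subscheme $U\subseteq\mathbb{A}^r_{\Z}$, with function field $F$ of characteristic zero,
\item an element $\tau\in G_F$ which fixes $\Qbar$ pointwise, and
\item an open normal subgroup $H\subseteq G_F$ whose fixed field contains $L$ and is unramified over $U$,
\end{itemize}
with the following property. If $u\in U(\F_p)$ has a Frobenius element in the image of $\tau H$, then $p$ splits completely in $L$ and $u\in\Phi(\F_p)$.
\end{lemma}

\begin{proof}
Take the polynomials $R$ given by Theorem \ref{thm_Kiefe}. By noetherian induction there are an integer $N$ and a finite partition of $\mathbb{A}^r_{\Z[1/N]}$ into normal integral affine subschemes $U$ of generic characteristic zero, each with a connected finite \'etale Galois cover $U'$ of the following kind. Over $U'$, every $R$ is either zero or a unit times a product of monic linear factors in $z$, and distinct roots of $R$ differ by units. In the second case, for $u\in U(\F_p)$, the polynomial $R(u,z)$ has a root in $\F_p$ exactly when a Frobenius element of $u$ fixes one of these roots. So, after enlarging $N$, whether $u$ lies in $\Phi(\F_p)$ depends only on its Frobenius class in $\Gal(U'/U)$.

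Choose a large prime $p_0$ which splits completely in $L$ and in the field of constants of every $U'$, and choose $u_0\in\Phi(\F_{p_0})$. Let $U$ be the member of the partition containing $u_0$, let $F\subseteq F'$ be the function fields of $U$ and $U'$, and let $\tau_0\in\Gal(F'/F)$ be a Frobenius element of $u_0$. On the field $F'\cap\Qbar$, the automorphism $\tau_0$ stabilizes a prime above $p_0$, and so it is the identity. Since $F'\cap F\Qbar=F\,(F'\cap\Qbar)$, we can lift $\tau_0$ to an element $\tau\in G_F$ fixing $\Qbar$.

Now put $H=G_{F'L}$, and remove from $U$ the fibers over the primes which ramify in $L$. A Frobenius element in $\tau H$ restricts to $\tau_0$ on $F'$ and to the identity on $L$, which gives the result.
\end{proof}

\noindent We note that the conclusion persists if $H$ is replaced by a smaller open normal subgroup and $U$ by a sufficiently small dense open subscheme.


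\section{Sums of Cotangents}\label{sec_cot}

Let $D<0$ be a fundamental discriminant, with Kronecker character $\chi_D$, and put $n=|D|$. It is classical that $\sqrt D$ is a rational linear combination of $\varphi(n)/2$ of the numbers $\kappa(z)$. In this section we show that one cannot do much better, even by using roots of unity of arbitrary order.

Let $N$ be a multiple of $n$, let $G=(\Z/N\Z)^*$, and let $\mu_N$ be the group of $N$-th roots of unity. For a function $\Psi:\mu_N\to\C$ and a character $\chi$ of $G$, define
\[
\Psi_\chi(z):=\sum_{b\in G}\chi(b)\,\Psi(z^b).
\]
We write $f_\chi$ for the conductor of $\chi$ and $\chi^*$ for the associated primitive character. Let $z=e^{2\pi ia/m}$, with $m\mid N$ and $\gcd(a,m)=1$. Then $\Psi_\chi(z)=0$ unless $f_\chi\mid m$. If $\chi$ is odd and $f_\chi\mid m$, we have
\begin{equation}\label{for_kappachi}
\kappa_\chi(z)=\frac{\varphi(N)}{\varphi(m)}\;\bar{\chi^*(a)}\;m\cdot\frac{2i}{\pi}\,L(1,\chi^*)\prod_{q\mid m,\;q\nmid f_\chi}\left(1-\frac{\chi^*(q)}{q}\right),
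\end{equation}
where $q$ denotes a prime. This is the formula $L(1,\psi)=\frac{\pi}{2m}\sum_{b=1}^{m-1}\psi(b)\cot\frac{\pi b}{m}$, applied to the odd character $\psi$ modulo $m$ induced by $\chi^*$. (See Girstmair \cite{G} for a systematic treatment of such character coordinates.)

The following lemma provides a function of small support which satisfies every rational linear relation among the values of $\kappa$. Its construction from Euler factors in a group ring is modeled on the theory of distributions (cf.~\cite{Ku, Si}).

\begin{lemma}\label{lem_Psi}
There is a function $\Psi:\mu_N\to\Q$ with the following properties.
\begin{enumerate}
\item If $\sum_zv_z\kappa(z)=0$ with $v_z\in\Q$, then $\sum_zv_z\Psi(z^b)=0$ for all $b\in G$.
\item $\Psi_{\chi_D}(e^{2\pi i/n})\neq0$.
\item The number of $z$ of order $m$ with $\Psi(z)\neq0$ is at most $2^{\omega(m)+1}$, and is zero unless $n\mid m$.
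\end{enumerate}
\end{lemma}

\begin{proof}
For each prime $q\mid n$, let $N_q$ be the largest divisor of $N$ with $\ord_q(N_q)<\ord_q(n)$. As $\chi_D$ has conductor $n$, we can choose $b_q\in G$ with $b_q\equiv1\pmod{N_q}$ and $\chi_D(b_q)=-1$. For each prime $q\mid N$ with $q\nmid n$, choose $r_q\in G$ congruent to $q$ modulo the prime-to-$q$ part of $N$. In the group ring $\Q[G]$, put
\[
\Theta:=\bigl(1-[-1]\bigr)\prod_{q\mid n}\bigl(1-[b_q]\bigr),\qquad
\Theta_m:=\Theta\prod_{q\mid m,\;q\nmid n}\left(1-\frac{[r_q]}{q}\right)\quad(m\mid N).
\]
For $\gcd(a,m)=1$, define $\Psi(e^{2\pi ia/m})$ to be $m$ times the coefficient of $[a]$ in the image of $\Theta_m$ in $\Q[(\Z/m\Z)^*]$.

If $n\nmid m$, then $m\mid N_q$ for some $q\mid n$, and this image is zero. If $n\mid m$, then $\Theta_m$ is a product of $\omega(m)+1$ binomials. This proves (3).

For $z=e^{2\pi ia/m}$ and $f_\chi\mid m$, the definition gives
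\begin{equation}\label{for_Psichi}
\Psi_\chi(z)=\frac{\varphi(N)}{\varphi(m)}\;\bar{\chi^*(a)}\;m\cdot\chi(\Theta_m).
\end{equation}
Since $\chi_D(\Theta_n)=2^{\omega(n)+1}$, we obtain (2).

We claim that for every $\chi$ there is a constant $\rho_\chi$ with $\Psi_\chi=\rho_\chi\kappa_\chi$ on $\mu_N$. If $\chi(\Theta)=0$, take $\rho_\chi=0$. Otherwise $\chi$ is odd and $\chi(b_q)\neq1$ for all $q\mid n$, so that $n\mid f_\chi$. For $f_\chi\mid m$ we then have
\[
\chi(\Theta_m)=\chi(\Theta)\prod_{q\mid f_\chi,\;q\nmid n}\left(1-\frac{\chi(r_q)}{q}\right)\prod_{q\mid m,\;q\nmid f_\chi}\left(1-\frac{\chi^*(q)}{q}\right).
\]
Only the last product depends on $m$. As $L(1,\chi^*)\neq0$, the claim follows on comparing \eqref{for_kappachi} and \eqref{for_Psichi}.

Now suppose that $\sum_zv_z\kappa(z)=0$. Applying $\Gal(\Q(\mu_N)/\Q)$, we get $\sum_zv_z\kappa(z^b)=0$ for all $b\in G$. Hence $\sum_zv_z\kappa_\chi(z)=0$, and so $\sum_zv_z\Psi_\chi(z)=0$, for every $\chi$. Fourier inversion on $G$ gives (1).
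\end{proof}

\begin{prop}\label{prop_cot}
Let $z_1,\dotsc,z_k$ be roots of unity such that
\[
\sqrt D\in\Q+\sum_{j=1}^k\bigl(\Q\,\kappa(z_j)+\Q\,\kappa(-z_j)\bigr).
\]
Then $k$ satisfies \eqref{for_bound}.
\end{prop}

\begin{proof}
Choose $N$ so that $\mu_N$ contains all the $\pm z_j$. By \eqref{for_kappachi}, the number $\kappa_{\chi_D}(e^{2\pi i/n})$ is non-zero. The Galois group acts on it through $\chi_D$, so it is a rational multiple of $\sqrt D$. All values of $\kappa$ are purely imaginary, and so the hypothesis gives a relation
\[
\sum_{a\in G}\chi_D(a)\,\kappa(e^{2\pi ia/n})=\sum_{j=1}^k\bigl(v_j\kappa(z_j)+v_j'\kappa(-z_j)\bigr),\qquad v_j,v_j'\in\Q.
\]
By Lemma \ref{lem_Psi}(1), for every $b\in G$,
\[
\chi_D(b)\,\Psi_{\chi_D}(e^{2\pi i/n})=\sum_{j=1}^k\Bigl(v_j\Psi\bigl(z_j^b\bigr)+v_j'\Psi\bigl((-z_j)^b\bigr)\Bigr).
\]
The left-hand side is non-zero by Lemma \ref{lem_Psi}(2). If $\delta(z)$ denotes the proportion of $b\in G$ with $\Psi(z^b)\neq0$, we conclude that
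\begin{equation}\label{for_cover}
\sum_{j=1}^k\bigl(\delta(z_j)+\delta(-z_j)\bigr)\geq1.
\end{equation}

Let $z$ have order $m$. By Lemma \ref{lem_Psi}(3), either $\delta(z)=0$, or $n\mid m$ and
\[
\delta(z)\leq\frac{2^{\omega(m)+1}}{\varphi(m)}\leq\frac{2^{\omega(n)+1}}{\varphi(n)}\prod_{q\mid m,\;q\nmid n}\frac{2}{\varphi(q^{\ord_q(m)})}.
\]
The product is at most $2$, and it is at most $1$ unless $m\equiv2\pmod4$. At most one of $z_j$ and $-z_j$ has order congruent to $2$ modulo $4$. Hence each summand in \eqref{for_cover} is at most $3\cdot2^{\omega(n)+1}/\varphi(n)$, and the result follows.
\end{proof}


\section{Proofs}\label{sec_proofs}

All three theorems will be deduced from the following statement. We write $\Tr$ for the trace from $K$ to $\Q$.

\begin{prop}\label{prop_main}
Let $f_1,\dotsc,f_m\in\Z[t_1,\dotsc,t_r,x]$, and for $1\leq i\leq d$ let
\[
\Lambda_i(u)=c_{i0}+\sum_{j=1}^mc_{ij}\,S\bigl(f_j(u,x)\bigr),\qquad c_{ij}\in\Q.
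\]
Let $\Gamma\subseteq K^d$ be a finite set and let $M$ be a constant. Suppose that, uniformly on a parameter rule $\Phi$, there are $\alpha\in\cO_K$ of norm $p$ and $(\gamma_i)\in\Gamma$ such that
\begin{equation}\label{for_approx}
\bigl|\Lambda_i(u)-\Tr(\gamma_i\alpha)\bigr|\leq M\qquad(1\leq i\leq d).
\end{equation}
Then there are $(\gamma_i)\in\Gamma$, a unit $\varepsilon\in\cO_K^*$ and $\vartheta_1,\dotsc,\vartheta_m\in\cT$ such that
\[
\varepsilon\gamma_i=\sum_{j=1}^mc_{ij}\vartheta_j\qquad(1\leq i\leq d).
\]
\end{prop}

\begin{proof}
Since $\cT$ is stable under complex conjugation, we may enlarge $\Gamma$ so that it is stable under conjugation and under multiplication by $\cO_K^*$. Let $E$ be an elliptic curve over $\Qbar$ with complex multiplication by $\cO_K$, normalized so that $\gamma\in\cO_K$ acts on $\Lie E$ as the scalar $\gamma$. We enlarge the field $L$ in the definition of uniformity so that it is Galois over $\Q$, and so that $E$ and its endomorphisms are defined over it.

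If $p$ is large and splits completely in $L$, then a Frobenius element above $p$ acts on $V_\ell E$ as an element $\alpha_0\in\cO_K$ of norm $p$ (see \cite[Ch.~II]{Sil}). Every $\alpha\in\cO_K$ of norm $p$ is a unit multiple of $\alpha_0$ or $\bar{\alpha_0}$. By our assumption on $\Gamma$, we may therefore take $\alpha=\alpha_0$ in \eqref{for_approx}.

Take $U$, $F$, $\tau$ and $H$ as in Lemma \ref{lem_coset}, and regard each $f_j$ as an element of $F[x]$. If $f_j\neq0$, write it as a square times a squarefree polynomial $P_j$. If $P_j$ is non-constant, let $J_j$ be the Jacobian of $y^2=P_j(x)$. In all other cases put $J_j=0$. After shrinking $H$, we may assume that it fixes the square roots of those $P_j$ which are constant, and that its image in the automorphism group of
\[
V:=V_\ell E\oplus V_\ell J_1\oplus\dotsb\oplus V_\ell J_m
\]
has connected Zariski closure. We then shrink $U$ so that all these data have good reduction and are unramified over it, and so that it has no points over $2$, $\ell$ or the finitely many exceptional primes.

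We first convert \eqref{for_approx} into an identity on $\tau H$. Let $u\in U(\F_p)$ have a Frobenius element $s\in\tau H$. Counting points, we find that
\[
S\bigl(f_j(u,x)\bigr)=e_j\,p-\tr(s\mid V_\ell J_j)+O(1),
\]
where the implied constant depends only on $f_j$. Here $e_j=0$ unless $P_j$ is a non-zero constant, in which case $e_j=\tau(\sqrt{P_j})/\sqrt{P_j}$. In particular $e_j$ does not depend on $u$. Such points $u$ exist for arbitrarily large $p$, and all the traces which occur are $O(\sqrt p)$. So \eqref{for_approx} forces $\sum_jc_{ij}e_j=0$ for each $i$. It follows that the rational numbers $w_i$ defined by
\begin{equation}\label{for_system}
\tr(\gamma_is\mid V_\ell E)+\sum_{j=1}^mc_{ij}\tr(s\mid V_\ell J_j)=w_i\qquad(1\leq i\leq d)
\end{equation}
are bounded independently of $u$. Their denominators are also bounded. Thus each such $s$ satisfies one of finitely many systems \eqref{for_system}, with $(\gamma_i)\in\Gamma$ and $(w_i)\in\Q^d$. These systems define Zariski closed subsets of $\End(V)$. By the Chebotarev density theorem, the elements $s$ are dense in the image of $\tau H$, whose Zariski closure is irreducible. Therefore a single system \eqref{for_system} holds for all $s\in\tau H$. We fix the corresponding $(\gamma_i)$ and $(w_i)$.

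We next pass to the constant parts of the $J_j$. Let $F'$ be the fixed field of $H$. We apply Proposition \ref{prop_fixed} with $F_0=F\Qbar$ and $F_1=F'\Qbar$ to obtain $(A_j,\lambda_j,\sigma_j)$, taking $A_j=0$ if $J_j=0$. Let $W_j$ be the kernel of $V_\ell J_j\to V_\ell A_j$. The group $H_0=G_{F_1}$ is normal in $H$, so it acts semisimply on $V_\ell J_j$ by Theorem \ref{thm_Faltings}. By Proposition \ref{prop_fixed}(2), the trivial representation of $H_0$ is not a constituent of any $W_j$. Hence there is an element $\varpi\in\Q_\ell[H_0]$, with coefficients summing to $1$, which annihilates every $W_j$. It acts as the identity on $V_\ell E$ and on each $V_\ell A_j$.

Choose a number field $L_1\supseteq L$ such that the $A_j$ and $\sigma_j$ are defined over $L_1$ and the $\lambda_j$ are defined over $F'L_1$. Let $h\in G_{F'L_1}$. By linearity, \eqref{for_system} remains valid for $s=\tau h\varpi$. This operator kills $W_j$, and by Proposition \ref{prop_fixed}(1) it induces $\sigma_jh$ on $V_\ell A_j$. Since $\tau$ fixes $\Qbar$, the operator acts as $h$ on $V_\ell E$. Therefore
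\[
\tr(\gamma_ih\mid V_\ell E)+\sum_{j=1}^mc_{ij}\tr(\sigma_jh\mid V_\ell A_j)=w_i.
\]
The image of $G_{F'L_1}$ in $G_{L_1}$ is open. We may thus apply Lemma \ref{lem_Lie} to $E\times A_1\times\dotsb\times A_m$, with $e=(\gamma_i,c_{i1}\sigma_1,\dotsc,c_{im}\sigma_m)$. This yields
\[
\gamma_i+\sum_{j=1}^mc_{ij}\tr(\sigma_j\mid\Lie A_j)=0.
\]
The numbers $\vartheta_j=-\tr(\sigma_j\mid\Lie A_j)$ lie in $\cT$ by Proposition \ref{prop_fixed}(3), and the proof is complete.
\end{proof}

\begin{lemma}\label{lem_irrational}
If $K$ has a Jacobsthal identity of length $k$, then some element of $K\setminus\Q$ is a rational linear combination of at most $k$ elements of $\cT$.
\end{lemma}

\begin{proof}
Write the form in \eqref{def_identity} as $Q(x,y)=c\,(x+\xi y)(x+\bar\xi y)$, with $c\in\Q$ positive and $\xi\in K\setminus\Q$. We may assume that $L$ contains the Hilbert class field of $K$, so that the primes under consideration are norms from $\cO_K$.

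There is a fixed positive integer $N$ such that $\beta:=\Lambda_1(u)+\xi\Lambda_2(u)$ always lies in $N^{-1}\cO_K$. Its norm is $p/c$. For large $p$ it follows that $\beta=\delta\alpha$, where $\alpha\in\cO_K$ has norm $p$ and $\delta\in N^{-1}\cO_K$ has norm $1/c$. There are only finitely many such $\delta$. Solving for the coordinates of $\beta$, we find that
\[
\Lambda_1(u)=\Tr(\gamma_1\alpha),\quad\Lambda_2(u)=\Tr(\gamma_2\alpha),\qquad\textup{where}\quad\gamma_2=\frac{\delta}{\xi-\bar\xi},\quad\gamma_1=-\bar\xi\gamma_2.
\]
By Proposition \ref{prop_main}, for some such pair and some unit $\varepsilon$, each of $\varepsilon\gamma_1$ and $\varepsilon\gamma_2$ is a rational linear combination of at most $k$ elements of $\cT$. Their ratio is irrational, so they do not both lie in $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The three fields have identities of length one by Theorems \ref{thm_J}, \ref{thm_CLY} and \ref{thm_HLY}. Conversely, suppose that $K$ has such an identity. By Lemma \ref{lem_irrational}, $K=\Q(\vartheta)$ for some $\vartheta\in\cT$. The result now follows from Corollary \ref{cor_traces}(1).
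\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_length}]
By Lemma \ref{lem_irrational}, there are $\vartheta_1,\dotsc,\vartheta_k\in\cT$ with
\[
\sqrt D\in\Q+\Q\,\vartheta_1+\dotsb+\Q\,\vartheta_k.
\]
Combining Corollary \ref{cor_traces}(2) with Proposition \ref{prop_cot} gives \eqref{for_bound}. The last assertion follows from the standard estimates $\varphi(n)=n^{1-o(1)}$ and $2^{\omega(n)}=n^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_b}]
There is nothing to prove if $D=-3$ or $-4$, so we may assume that $\cO_K^*=\{\pm1\}$. We have $Q_D(x,y)=(x+\xi y)(x+\bar\xi y)$, where $\cO_K=\Z[\xi]$ and $\xi-\bar\xi=\sqrt D$. Thus $\alpha=a+b\xi$ has norm $p$, and $b=\Tr(\alpha/\sqrt D)$. By Proposition \ref{prop_main}, with $\Gamma=\{1/\sqrt D\}$, the number $\sqrt D$ is a rational linear combination of $k$ elements of $\cT$. We conclude as in the two preceding proofs.
\end{proof}

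\begin{remark}
The argument also accounts for the constant $\frac14$ in Theorem \ref{thm_HLY}. Suppose that a single sum $S(f(u,x))$ is uniformly equal to $\pm cb$, where $p=a^2+2b^2$ and $c$ is a positive rational number. Proposition \ref{prop_main} shows that $c/(2\sqrt{-2})\in\cT$, and Corollary \ref{cor_traces}(1) then gives $c=4$.
\end{remark}


\section{Closing Remarks}\label{sec_remarks}

The evaluations of $S(x^{11}+nx)$ and $S(x^{13}+nx)$ in \cite{BE, E} do involve the representations of $p$ by $x^2+5y^2$ and $x^2+6y^2$, but they contain further terms coming from $x^2+y^2$ and $x^2+2y^2$ respectively. This is visible in Lemma \ref{lem_traces}(3), where the corresponding traces are
\[
\frac{i}{\sin(\pi/10)}=\sqrt{-5}+\sqrt{-1}\qquad\textup{and}\qquad\frac{i}{\sin(\pi/12)}=\sqrt{-6}+\sqrt{-2}.
\]
By Theorem \ref{thm_b}, no other choice of polynomial can isolate the coordinate $b$.

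The restriction to the Legendre symbol is used in an essential way. For example, the Klein quartic has an automorphism whose trace on differentials is $\frac12(-1+\sqrt{-7})$, so Corollary \ref{cor_traces}(1) fails for general curves. We also point out that our theorems concern formulas which are valid, in particular, at the primes splitting completely in some number field. Any formula for all primes represented by $Q_D$ is of this kind. A formula confined to a class of primes such as $p\equiv3\pmod 8$ is not excluded.

Finally, Theorem \ref{thm_length} gives only a lower bound. We do not know whether every imaginary quadratic field, or even $\Q(\sqrt{-7})$, has a Jacobsthal identity of some finite length.


\end{document}
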